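\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\spec}{\mathtt{Spec}}
\DeclareMathOperator{\ext}{ext}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\restriction}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Degrees of punctual categoricity and paths through trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Koh and Ng found, in each non-zero c.e.~Turing degree, a PR-degree that is low for punctual isomorphism and a degree of punctual categoricity. We determine all the Turing degrees in which these occur. A Turing degree contains a non-zero PR-degree low for punctual isomorphism exactly when it is hyperimmune. We describe all primitive recursive categoricity spectra above the Ackermann function in terms of $\Pi^0_1$ classes, and this characterises the Turing degrees of degrees of punctual categoricity. For strong degrees, and for rigid structures, these are exactly the degrees of $\Pi^0_1$ function singletons, but in general there are more. The last argument also gives a degree of categoricity, in the usual Turing sense, that is not strong.
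\end{abstract}

\maketitle

\section{Introduction}

How much information can be coded into the isomorphisms between effective copies of a structure? Fokina, Kalimullin and Miller \cite{fkm10} called a Turing degree the \emph{degree of categoricity} of a computable structure if it is the least degree computing isomorphisms between all of its computable copies. A degree of categoricity is \emph{strong} if, for some structure having this degree, there are two computable copies such that every isomorphism between them computes it. Every $\Delta^0_2$ degree is a strong degree of categoricity \cite{cn22}. Building on work of Turetsky \cite{tur20}, Csima and Rossegger \cite{cr24} proved that the strong degrees of categoricity above $\mathbf{0}''$ are the \emph{treeable} ones, that is, those which occur as the least degree of a path through a computable tree. At the other extreme are the degrees that are \emph{low for isomorphism} \cite{fs14}, which never help to compute an isomorphism. These too have a description in terms of paths, due to Franklin and Turetsky \cite{ft19}.

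Punctual structure theory \cite{kmn17} asks the same questions with unbounded search forbidden. Categoricity relative to an oracle was studied in this setting in \cite{km21,bk21}. Every function with a primitive recursive graph gives a degree of punctual categoricity \cite[Proposition 2.7]{kmn17al}. The closest predecessor of this article is the work of Bazhenov, Koh and Ng \cite[Theorems 4.1 and 4.2]{bkn26}. They proved that each non-zero c.e.~Turing degree contains both a PR-degree that is low for punctual isomorphism and a degree of punctual categoricity. We replace the hypothesis of each of these two theorems by a necessary and sufficient condition.

\subsection{Preliminaries}

Except in Fact \ref{fact:tur} and Theorem \ref{thm:classical}, signatures are finite. A structure is \emph{punctual} if its domain is $\omega$ and its operations and relations are primitive recursive. For each signature we fix an effective list $B_0,B_1,\dots$ of the punctual structures, given by programs. We also fix an effective list $\Psi_0,\Psi_1,\dots$ of the primitive recursive schemes with a function oracle. Thus $\Psi_e^g$ is total for every $g\in\omega^\omega$, and each of its values uses finitely many values of $g$. We write $f\leq_{PR}g$ if $f=\Psi_e^g$ for some $e$, and the resulting degrees are the \emph{PR-degrees} \cite{km21}. Each PR-degree is contained in a single Turing degree.

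\begin{definition}[\cite{bk21,bkn26}]
Let $\mathbf{d}$ be a PR-degree. Say that $\mathbf{d}$ \emph{bounds} an isomorphism $h$ if $h\oplus h^{-1}\leq_{PR}\mathbf{d}$.
\begin{enumerate}[label=(\roman*)]
\item For punctual $A$, the spectrum $\prcat(A)$ consists of the PR-degrees that bound an isomorphism from $A$ onto each punctual copy of $A$. Its least element, if there is one, is the \emph{degree of punctual categoricity} of $A$.
\item $\mathbf{d}$ is \emph{low for punctual isomorphism} if, whenever it bounds an isomorphism between two punctual structures, so does the zero PR-degree.
\end{enumerate}
\end{definition}

Following \cite{fkm10}, we call $\mathbf{d}$ a \emph{strong} degree of punctual categoricity if it is the degree of punctual categoricity of a structure with punctual copies $B,C$ such that $\mathbf{d}\leq_{PR}h\oplus h^{-1}$ for every isomorphism $h:B\to C$.

All our classes are subsets of Baire space $\omega^\omega$. A $\Pi^0_1$ class is the set $[T]$ of paths through a computable tree $T\subseteq\omega^{<\omega}$, and $T$ can always be taken primitive recursive. A function $f$ is a \emph{$\Pi^0_1$ singleton} if $\{f\}$ is a $\Pi^0_1$ class. The next fact goes back to \cite{jm69}.

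\begin{fact}\label{fact:skolem}
If $\cC$ is a $\Pi^0_2(Z)$ class, then there is a Turing functional $W$ such that $W^{G\oplus Z}$ is total for all $G\in\cC$, and $\{G\oplus W^{G\oplus Z}\mid G\in\cC\}$ is a $\Pi^0_1(Z)$ class.
\end{fact}

Indeed, if $\cC$ is defined by $\forall n\exists y\,\varphi(G,n,y)$ with $\varphi$ decidable relative to $Z$, let $W^{G\oplus Z}(n)$ be the least witness $y$.

\begin{definition}
For a class $\cP$, let $\cP_n=\{g\in\cP\mid g(0)=n\}$. Then $\spec(\cP)$ is the set of PR-degrees $\mathbf{d}$ such that every non-empty $\cP_n$ has a member $g\leq_{PR}\mathbf{d}$.
\end{definition}

\begin{definition}
A \emph{clock} is a strictly increasing function $t$ with primitive recursive graph such that, for each primitive recursive $p$, we have $p(t(k))<t(k+1)$ for almost all $k$.
\end{definition}

Clocks are computable and dominate all primitive recursive functions. If $u$ is the diagonal Ackermann function, then $t(0)=0$, $t(k+1)=u(t(k))$ defines a clock with $t\leq_{PR}u$. Recall finally that a Turing degree is \emph{hyperimmune} if it computes a function which no computable function majorises. Our main result is the following.

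\begin{theorem}\label{thm:main}
Let $\mathbf{c}$ be a Turing degree.
\begin{enumerate}[label=(\roman*)]
\item $\mathbf{c}$ contains a non-zero PR-degree that is low for punctual isomorphism iff $\mathbf{c}$ is hyperimmune.
\item $\mathbf{c}$ contains a degree of punctual categoricity iff it contains a PR-degree that is least in $\spec(\cP)$ for some non-empty $\Pi^0_1$ class $\cP$.
\item $\mathbf{c}$ contains a strong degree of punctual categoricity iff it contains the degree of punctual categoricity of a rigid structure iff it contains a $\Pi^0_1$ singleton.
\end{enumerate}
Moreover, some $\mathbf{c}\leq\mathbf{0}''$ satisfies the conditions in (ii) but not those in (iii).
\end{theorem}

In particular, the conclusion of \cite{bkn26} holds in every non-zero $\Delta^0_2$ degree, and in every degree between $\mathbf{0}^{(\alpha)}$ and $\mathbf{0}^{(\alpha+1)}$ for computable $\alpha>0$ (Corollary \ref{cor:both}).

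Section \ref{sec:coding} contains the one structure that we need to build. In Sections \ref{sec:low} and \ref{sec:deg} we use it to prove (i)--(iii), along with finer statements about individual PR-degrees. For lowness these cover all PR-degrees. For degrees of punctual categoricity they cover the PR-degrees above a clock, and we do not obtain a characterisation of the remaining ones. Section \ref{sec:notstrong} separates (ii) from (iii). Together with a construction from \cite{tur20}, the same argument gives a Turing degree of categoricity that is not treeable, and hence not strong (Theorem \ref{thm:classical}). This answers questions recorded in \cite{tur20} and \cite[Question 2]{cr24} which, as far as we know, were open.

\section{Coding trees into punctual structures}\label{sec:coding}

We code paths into automorphisms by means of affine spaces over the two-element field, an idea taken from \cite{ft19,tur20}. To control the punctual copies we use a form of the pressing technique of \cite{kmn17}. Pressing was first combined with non-hyperarithmetical automorphism orbits by Downey, Greenberg, Melnikov, Ng and Turetsky \cite{dgmnt20}. Here we need to know the PR-degrees of the automorphisms exactly, so we give an explicit structure in which the waiting times are fixed in advance by a clock.

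Fix a primitive recursive one-to-one coding $\sigma\mapsto\#\sigma$ of strings, with primitive recursive range and inverse, such that $\#\sigma\geq|\sigma|+2$ and $\#\sigma\leq\#\tau$ whenever $\sigma\subseteq\tau$. Let $T$ be a primitive recursive tree. For $r\geq1$, let $V_r$ be the group of finite sets of nodes of $T$ of length $r$, with symmetric difference written as $+$. Let $\partial:V_{r+1}\to V_r$ be the homomorphism which sends $\{\sigma\}$ to $\{\sigma\res r\}$. Put $\|F\|=\max\{\#\sigma\mid\sigma\in F\}$ and $\|\emptyset\|=0$. Then $\|\partial F\|\leq\|F\|$, and
\begin{equation}\label{eq:norm}
\emptyset\neq F\in V_r\ \Longrightarrow\ \|F\|\geq r+2.
\end{equation}
A \emph{thread} is a sequence $H=(H_r)_{r\geq1}$ with $H_r\in V_r$ and $\partial H_{r+1}=H_r$. A sum of threads is a thread, and each $g\in[T]$ gives a thread $H^g$, where $H^g_r=\{g\res r\}$.

\begin{lemma}\label{lem:thread}
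If $H$ is a thread and $\sigma\in H_r$, then $T$ has a path $g\supset\sigma$ such that $g\leq_{PR}H$ and $g\res s\in H_s$ for all $s\geq r$.
\end{lemma}

\begin{proof}
Each node in $H_s$ has an odd number of immediate successors in $H_{s+1}$. Starting from $\sigma$, always pass to the least of these.
\end{proof}

\emph{The structure:} Let $t$ be a strictly increasing function with primitive recursive graph, and let $U\subseteq\omega$ be such that $\{(k,t(k))\mid k\in U\}$ is primitive recursive. The structure $A(T,t,U)$ consists of \emph{counters} $\nu_k$ for $k\in\omega$, and \emph{points} $(r,F,j)$ for $r\geq1$, $F\in V_r$ and $j<t(r+1)$. We call $r$ the \emph{level} of the point. A unary predicate $N$ holds of the counters, and a unary predicate $M$ holds of the $\nu_k$ with $k\in U$. There are four unary functions $P,S,R,L$ and two binary functions $D,E$, given by
\begin{align*}
P(\nu_{k+1})&=\nu_k, & P(r+1,F,j)&=(r,\partial F,0)\quad(r\geq1),\\
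S(r,F,j)&=(r,F,j+1\bmod t(r+1)), & R(r,F,j)&=(r,F,0),\\
L(r,F,j)&=\nu_r, & D((r,F,i),(r,G,j))&=\nu_{\|F+G\|},
\end{align*}
and
\[
E((r,F,j),\nu_{\#\sigma})=(r,F+\{\sigma\},j)\qquad\text{for }\sigma\in T\text{ of length }r.
\]
In every case not listed, a function returns its first argument. An element $b$ of any structure in this signature has \emph{depth} $k$ if $N(b)$ holds and $k$ is least with $P^{k+1}(b)=P^k(b)$. Thus $\nu_k$ is the only element of $A(T,t,U)$ of depth $k$.

\medskip

\emph{A punctual presentation:} The \emph{height} of $\nu_k$ is $k$, and that of $(r,F,j)$ is $\max\{r,\|F\|\}$. Code $\nu_k$ by $\langle0,k,t(k)\rangle$, and code a point $(r,F,j)$ of height $m$ by $\langle1,r,F,j,t(m)\rangle$. The set of codes is primitive recursive, because the graph of $t$ and the relation $j<t(r+1)$ are. From $t(m)$ we can find all earlier values of $t$ by bounded search, and no function returns an element higher than all of its arguments. Hence the functions are primitive recursive on codes. So are the predicates, by the assumption on $U$.

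Given $n\geq t(1)$, let $r$ be largest with $t(r)\leq n$. Then $(r,\emptyset,n)$ is a point whose code is at least $n$ and is found primitive recursively from $n$. Therefore the increasing enumeration of the codes is primitive recursive, as is its inverse. Through this enumeration we regard $A(T,t,U)$ as a punctual structure.

For a thread $H$, let $\alpha_H$ be the involution that fixes the counters and sends $(r,F,j)$ to $(r,F+H_r,j)$.

\begin{lemma}\label{lem:aut}
The automorphisms of $A(T,t,U)$ are exactly the maps $\alpha_H$. We have $\alpha_H\oplus t\equiv_{PR}H\oplus t$, and if $H_1\neq\emptyset$, then $t\leq_{PR}\alpha_H$.
\end{lemma}

\begin{proof}
Each $\alpha_H$ preserves the predicates and the six functions, by inspection. Conversely, an automorphism $\alpha$ preserves depth, so it fixes the counters. As it preserves $L$ and $R$, we have $\alpha(r,\emptyset,0)=(r,H_r,0)$ for some $H_r\in V_r$, and preservation of $P$ makes $H$ a thread. Every point of level $r$ is obtained from $(r,\emptyset,0)$ by applying $S$ and the maps $E(\cdot,\nu_k)$. Hence $\alpha=\alpha_H$.

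With oracle $t$ we can pass from the description of an element to its code, which gives $\alpha_H\oplus t\equiv_{PR}H\oplus t$. Now let $H_1\neq\emptyset$, so that every $H_r$ is non-empty. From $t(r)$ we obtain the code of $(r,\emptyset,0)$, and then $\alpha_H$ gives the code of $(r,H_r,0)$. By \eqref{eq:norm}, the latter has an entry larger than $t(r+1)$, so $t(r+1)$ can be found by bounded search. This computes $t$ by primitive recursion relative to $\alpha_H$.
\end{proof}

\begin{theorem}\label{thm:press}
For every clock $t$ there is a set $U$ as above such that, for every primitive recursive tree $T$ and every punctual $B\cong A(T,t,U)$, there is an isomorphism $h:A(T,t,U)\to B$ with $h\oplus h^{-1}\leq_{PR}t$.
\end{theorem}

The set $U$ stops a copy from showing counters early. A copy that cannot do this runs out of points of low level, so it must show a point of each level on time. The points it shows must also agree with one another, since otherwise $D$ would produce an early counter.

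\begin{proof}
\emph{Construction:} Let $T_e(b,k)$ be the number of steps that the programs of $B_e$ need to compute $N(b)$, $M(b)$ and $P(b),\dots,P^{k+1}(b)$. For fixed $e$ this has a primitive recursive bound. Simulating these computations for $y$ steps is primitive recursive in $e,b,k,y$.

We decide whether $k\in U$ by recursion on $k$. Say that $e\leq k$ \emph{requires attention} at $k$ if we have not yet acted for $e$, and some $b\leq t(k)$ with $T_e(b,k)\leq t(k)$ has depth $k$ in $B_e$. If there is no such $e$, then $k\notin U$. Otherwise take the least such $e$ and the least $b$ for it, and \emph{act} for $e$ by putting $k$ into $U$ iff $M(b)$ fails in $B_e$. The decision is primitive recursive in $k$ and $t(k)$, as required.

\medskip

\emph{Counters appear late:} Let $A=A(T,t,U)$, suppose that $B=B_e\cong A$, and let $b_k$ be the element of depth $k$ in $B$. We never act for $e$, since acting at $k$ would make $b_k$ and $\nu_k$ disagree on $M$. We act at most once for each smaller index, so $e$ requires attention only finitely often. Take a non-decreasing primitive recursive $q$ with $q(\max\{b,k\})\geq b+T_e(b,k)$ for all $b,k$. Then $t(k)<q(\max\{b_k,k\})$ for almost all $k$. Since $t$ dominates $q$, the maximum is $b_k$ for almost all $k$. After adding a constant to $q$, we have
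\begin{equation}\label{eq:late}
k\leq t(k)\leq q(b_k)\qquad\text{for all }k.
\end{equation}

Choose a primitive recursive $p$ such that, for all $x,y\leq n$, the value of $q$ on each of the elements
\begin{equation}\label{eq:terms}
x,\qquad L(x),\qquad D(x,y),\qquad D(P(x),y)
\end{equation}
of $B$ is at most $p(n)$. Let $n_r=r+1+r2^{r+1}t(r)$. Both $n_r$ and $p(n_r)$ are bounded by a primitive recursive function of $t(r)$. So there is $r_0\geq1$ with $p(n_r)<t(r+1)$ for all $r\geq r_0$. By \eqref{eq:late} we conclude:
\begin{itemize}
\item[$(*)$] if $r\geq r_0$ and $x,y\leq n_r$, then every counter among the elements \eqref{eq:terms} has depth at most $r$.
\end{itemize}

\medskip

\emph{Points appear on time:} Fix any isomorphism $\iota:B\to A$, and let $y_r$ be the least element of $B$ that is a point of level $r$. We claim that $y_r\leq n_r$ for $r\geq r_0$. Suppose not. By $(*)$, the elements $0,1,\dots,n_r$ of $B$ then consist of at most $r+1$ counters together with points of levels below $r$. If two of these points have images $(s,F,i)$ and $(s,G,j)$ under $\iota$, then $\|F+G\|\leq r$ by $(*)$. So at most $2^{r+1}$ sets $F$ occur at each level $s<r$, each with at most $t(s+1)\leq t(r)$ values of $j$. This accounts for at most $n_r$ elements, a contradiction.

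For $r\geq r_0$ write $\iota(y_r)=(r,H_r,j_r)$. Both $y_r$ and $y_{r+1}$ are at most $n_{r+1}$. By $(*)$, the depth of $D(P(y_{r+1}),y_r)$, which is $\|\partial H_{r+1}+H_r\|$, is at most $r+1$. Hence $\partial H_{r+1}=H_r$ by \eqref{eq:norm}. Applying $\partial$ to define $H_r$ for $r<r_0$, we obtain a thread $H$. Let $h=\iota^{-1}\circ\alpha_H$, an isomorphism from $A$ to $B$.

\medskip

\emph{Computing $h$ and $h^{-1}$:} Put $z_r=h(r,\emptyset,0)$. For $r\geq r_0$ we have $z_r=R(y_r)$, and $y_r$ is found by searching up to $n_r$ for the first $y$ such that $N(y)$ fails and $L(y)$ has depth $r$. So the sequence $(z_r)$ is primitive recursive in $t$. For $k\geq1$ we have $h(\nu_k)=b_k=L(z_k)$. We obtain $h(r,F,j)$ from $z_r$ by applying $E(\cdot,b_{\#\sigma})$ for each $\sigma\in F$ and then applying $S^j$. Thus $h\leq_{PR}t$.

Now let $x\in B$. If $x$ is a counter, \eqref{eq:late} bounds its depth, so we can find $h^{-1}(x)$. Otherwise $h^{-1}(x)=(r,F,j)$, where $L(x)=b_r$ and $D(x,z_r)=b_{\|F\|}$. Using \eqref{eq:late}, we find first $r$ and then $\|F\|$. As $j<t(r+1)$, a bounded search now finds $F$ and $j$. Thus $h^{-1}\leq_{PR}t$, and Theorem~\ref{thm:press} is proved.
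\end{proof}

\section{Lowness for punctual isomorphism}\label{sec:low}

We begin with the punctual counterpart of the theorem of Franklin and Turetsky \cite{ft19}.

\begin{theorem}\label{thm:paths}
The PR-degree of $f$ is low for punctual isomorphism iff every $\Pi^0_1$ class containing $f$ has a primitive recursive member.
\end{theorem}

\begin{proof}
Suppose that $f$ has the property on the right, and that $\Psi_i^f$ and $\Psi_j^f$ are mutually inverse isomorphisms between punctual structures $B$ and $C$. The functions $g$ for which the same is true of $\Psi_i^g$ and $\Psi_j^g$ form a $\Pi^0_1$ class containing $f$. A primitive recursive member of this class gives a primitive recursive isomorphism with primitive recursive inverse.

Conversely, suppose that the PR-degree of $f$ is low and that $f$ lies in a $\Pi^0_1$ class $\cC$. Take a primitive recursive tree $T$ with $[T]=\{0\cat g\mid g\in\cC\}$, and let $A=A(T,t,\emptyset)$ with $t(k)=k$. Expand $A$ by a constant in two ways, naming $(1,\emptyset,0)$ in one and $(1,\{\langle0\rangle\},0)$ in the other. By Lemma \ref{lem:aut}, the isomorphisms between these two punctual structures are the involutions $\alpha_H$ with $H_1=\{\langle0\rangle\}$, and $\alpha_H\equiv_{PR}H$. The path $0\cat f$ gives one that is primitive recursive in $f$. By lowness, some such $H$ is primitive recursive. Lemma \ref{lem:thread} then gives a primitive recursive member of $\cC$.
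\end{proof}

\begin{theorem}\label{thm:low}
A Turing degree contains a non-zero PR-degree that is low for punctual isomorphism iff it is hyperimmune.
\end{theorem}

\begin{proof}
Kurtz \cite{kur83} proved that each hyperimmune degree contains a weakly $1$-generic $G\in2^\omega$, that is, one with an initial segment in every dense c.e.~set of binary strings. Such a $G$ is not computable, so its PR-degree is non-zero. Let $T$ be a computable tree with $G\in[T]$. No initial segment of $G$ lies in the computable set $2^{<\omega}\setminus T$, so this set is not dense. Hence there is a binary string $\sigma$ all of whose binary extensions lie in $T$, and $\sigma\cat0^\omega$ is a primitive recursive path. By Theorem \ref{thm:paths}, the PR-degree of $G$ is low.

Conversely, let $f$ be a function that is not primitive recursive and whose Turing degree is not hyperimmune. Let $p_0,p_1,\dots$ be a computable list of the primitive recursive functions. The function taking $e$ to the least $x$ with $f(x)\neq p_e(x)$ is total and $f$-computable, so some computable $v$ majorises it. Then
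\[
\{g\mid\forall e\,\exists x\leq v(e)\ g(x)\neq p_e(x)\}
\]
is a $\Pi^0_1$ class that contains $f$ and has no primitive recursive member. By Theorem \ref{thm:paths}, the PR-degree of $f$ is not low. Theorem~\ref{thm:low} is proved.
\end{proof}

\section{Degrees of punctual categoricity}\label{sec:deg}

The next theorem shows that, among sets of PR-degrees lying above a clock, the primitive recursive categoricity spectra are exactly the sets $\spec(\cP)$ with $\cP$ a $\Pi^0_1$ class.

\begin{theorem}\label{thm:spec}
\
\begin{enumerate}[label=(\roman*)]
\item For every punctual $A$ there is a non-empty $\Pi^0_1$ class $\cP$ with $\prcat(A)=\spec(\cP)$. If $A$ is rigid, then each $\cP_n$ has at most one member.
\item For every non-empty $\Pi^0_1$ class $\cP$ and every clock $t$ there is a punctual $A$ with
\[
\prcat(A)=\{\mathbf{d}\in\spec(\cP)\mid\mathbf{d}\geq_{PR}t\}.
\]
For each non-empty $\cP_n$, there is a punctual copy $A_n$ of $A$ such that every isomorphism from $A$ to $A_n$ primitive recursively computes $t$ and a member of $\cP_n$. If $\cP$ has only one member, then $A$ is rigid.
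\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\cP$ consist of the functions $e\cat(h\oplus h^{-1})$, where $h:A\to B_e$ is an isomorphism.

For (ii), write $\cP=[T]$ with $T$ primitive recursive, and take $U$ from Theorem \ref{thm:press}. Let $A^-=A(T,t,U)$, and let $A$ be its expansion by a constant naming $c=(1,\emptyset,0)$.

\medskip

\emph{The lower bound:} If $\cP_n\neq\emptyset$, let $A_n$ be the expansion of $A^-$ which names $(1,\{\langle n\rangle\},0)$ instead. The isomorphisms from $A$ to $A_n$ are the $\alpha_H$ with $H_1=\{\langle n\rangle\}$. Any $g\in\cP_n$ gives one, namely $\alpha_{H^g}$. By Lemmas \ref{lem:aut} and \ref{lem:thread}, each of them primitive recursively computes $t$, hence $H$, hence a member of $\cP_n$. As some $\cP_n$ is non-empty, every degree in $\prcat(A)$ lies above $t$ and belongs to $\spec(\cP)$.

\medskip

\emph{The upper bound:} Let $\mathbf{d}\in\spec(\cP)$ with $\mathbf{d}\geq_{PR}t$, and let $(B,c')$ be a punctual copy of $A$. By Theorem \ref{thm:press}, $\mathbf{d}$ bounds an isomorphism $h:A^-\to B$. Since $h^{-1}(c')$ is in the orbit of $c$ in $A^-$, it equals $(1,F,0)$, where $F$ is the first term of some thread. By Lemma \ref{lem:thread}, $\cP_n\neq\emptyset$ for each of the finitely many $\langle n\rangle\in F$. For each such $n$ choose $g_n\in\cP_n$ with $g_n\leq_{PR}\mathbf{d}$, and let $H$ be the sum of the threads $H^{g_n}$. Then $H_1=F$, so $h\circ\alpha_H$ is an isomorphism from $A$ to $(B,c')$. It is bounded by $\mathbf{d}$, by Lemma \ref{lem:aut}.

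\medskip

\emph{Rigidity:} If $\cP=\{g\}$, then Lemma \ref{lem:thread} gives $H_r\subseteq\{g\res r\}$ for every thread $H$ and every $r$. So the only threads are $H^g$ and the zero thread, and only the latter gives an automorphism fixing $c$. Theorem~\ref{thm:spec} is proved.
\end{proof}

\begin{corollary}\label{cor:char}
A PR-degree above a clock is a degree of punctual categoricity iff it is least in $\spec(\cP)$ for some non-empty $\Pi^0_1$ class $\cP$. Moreover, Theorem \ref{thm:main}(ii) holds.
\end{corollary}

\begin{proof}
Necessity in both statements follows from Theorem \ref{thm:spec}(i). If the PR-degree of $f$ is least in $\spec(\cP)$ and $t$ is a clock, then the PR-degree of $f\oplus t$ is a degree of punctual categoricity by Theorem \ref{thm:spec}(ii). We always have $f\oplus t\equiv_Tf$, and $f\oplus t\equiv_{PR}f$ when $t\leq_{PR}f$.
\end{proof}

For example, taking $\cP=\{f\}$ shows that every computable function $f$ above the Ackermann function gives a degree of punctual categoricity. To obtain restrictions on such degrees, we use the familiar exact pair argument.

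\begin{lemma}\label{lem:join}
Suppose that the PR-degree of $f$ is least in $\spec(\cP)$. For each $n$ choose $h_n\in\cP_n$, taking $h_n$ to be the zero function if $\cP_n=\emptyset$. Then $f\leq_{PR}h_0\oplus\dots\oplus h_e$ for some $e$.
\end{lemma}

\begin{proof}
Suppose not. We build $g$ whose $n$-th column differs from $h_n$ in only finitely many places. At the start of stage $e$, $g$ is defined on the columns $n<e$ and at finitely many other places. Extending it by zeros gives a function $g_e\leq_{PR}h_0\oplus\dots\oplus h_e$. So $\Psi_e^{g_e}(x)\neq f(x)$ for some $x$. Make $g$ agree with $g_e$ on the finitely many values used in this computation, and fill the rest of column $e$ according to $h_e$. In the end the PR-degree of $g$ belongs to $\spec(\cP)$, but $f\not\leq_{PR}g$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:single}
For a Turing degree $\mathbf{c}$, the following are equivalent.
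\begin{enumerate}[label=(\roman*)]
\item $\mathbf{c}$ contains a $\Pi^0_1$ singleton.
\item $\mathbf{c}$ contains the degree of punctual categoricity of a rigid structure.
\item $\mathbf{c}$ contains a strong degree of punctual categoricity.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i) implies (ii) and (iii):} Let $f\in\mathbf{c}$ be a $\Pi^0_1$ singleton, and apply Theorem \ref{thm:spec}(ii) to $\{f\}$ and a clock $t$. The resulting structure $A$ is rigid, and its degree of punctual categoricity is that of $f\oplus t\equiv_Tf$. The copies $A$ and $A_{f(0)}$ show that this degree is strong.

\medskip

\emph{(ii) implies (i):} Let the PR-degree of $f$ be the degree of punctual categoricity of a rigid structure, and take $\cP$ from Theorem \ref{thm:spec}(i). Each function $h_n$ in Lemma \ref{lem:join} is then a $\Pi^0_1$ singleton with $h_n\leq_{PR}f$. So $f\equiv_{PR}h_0\oplus\dots\oplus h_e$ for some $e$, and this join is a $\Pi^0_1$ singleton.

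\medskip

\emph{(iii) implies (i):} Let $B$ and $C$ witness that the PR-degree of $f$ is strong, and let $\cP$ be the $\Pi^0_1$ class of all $h\oplus h^{-1}$ with $h:B\to C$ an isomorphism. Every $g\in\cP$ satisfies $f\leq_{PR}g$, and the set $\mathcal{D}=\{g\in\cP\mid g\leq_{PR}f\}$ is non-empty. The closure of $\mathcal{D}$ lies in $\cP$, so it is covered by the closed sets $\{g\mid\Psi_e^g=f\}$. By the Baire category theorem, there are $e$ and a string $\sigma$ such that some member of $\mathcal{D}$ extends $\sigma$, and $\Psi_e^g=f$ for all $g\in\mathcal{D}$ extending $\sigma$. Choose $i$ with $\sigma\subset\Psi_i^f\in\mathcal{D}$, and form the $\Pi^0_1$ class
\[
\cQ=\{g\mid\sigma\subset\Psi_i^g\in\cP\text{ and }\Psi_e^{\Psi_i^g}=g\}.
\]
Then $f\in\cQ$, and every $g\in\cQ$ satisfies $f\leq_{PR}\Psi_i^g\leq_{PR}g$. If $g\in\cQ$ and $g\leq_{PR}f$, then $\Psi_i^g\in\mathcal{D}$, so $g=f$ by the choice of $\sigma$ and $e$.

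Now consider the condition
\[
g\in\cQ\quad\text{and}\quad\forall j\,(\Psi_j^g\notin\cQ\ \text{ or }\ \Psi_j^g=g).
\]
It is $\Pi^0_2$, since the schemes are total, and we have just seen that $f$ satisfies it. If $g$ satisfies it, then $f=\Psi_j^g$ for some $j$, and $f\in\cQ$ forces $g=f$. Thus $\{f\}$ is a $\Pi^0_2$ class. By Fact \ref{fact:skolem}, $f$ is Turing equivalent to a $\Pi^0_1$ singleton. Theorem~\ref{thm:single} is proved.
\end{proof}

\begin{proposition}\label{prop:modulus}
If the PR-degree of $f$ is a degree of punctual categoricity, then every function that majorises $f$ computes $f$. Hence $f$ is hyperarithmetical, and is either computable or of hyperimmune degree.
\end{proposition}

\begin{proof}
Take $\cP$ from Theorem \ref{thm:spec}(i), and suppose that $v$ majorises $f$ but $f\not\leq_Tv$. Each non-empty $\cP_n$ has a member $\Psi_i^f$. This member is majorised by $x\mapsto\max\{\Psi_i^g(x)\mid g\leq v\text{ pointwise}\}$, which is $v$-computable by compactness. So $\cP_n$ has a non-empty $\Pi^0_1(v)$ subclass with a $v$-computable bound.

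The cone avoidance theorem \cite{js72} says that if $f\not\leq_TY$, then every non-empty $Y$-computably bounded $\Pi^0_1(Y)$ class has a member $h$ with $f\not\leq_TY\oplus h$. Applying it repeatedly, we choose functions $h_n$ as in Lemma \ref{lem:join} such that $f\not\leq_Tv\oplus h_0\oplus\dots\oplus h_e$ for every $e$. This contradicts that lemma.

It follows that a non-computable $f$ has no computable majorant. It also follows that every infinite set has an infinite subset computing $f$, and by Solovay \cite{sol78} only hyperarithmetical functions have this property.
\end{proof}

\begin{corollary}\label{cor:both}
Every non-zero Turing degree that contains a degree of punctual categoricity also contains a non-zero PR-degree that is low for punctual isomorphism. Both occur in every non-zero $\mathbf{c}$ with $\mathbf{0}^{(\alpha)}\leq\mathbf{c}\leq\mathbf{0}^{(\alpha+1)}$, where $\alpha\geq0$ is a computable ordinal.
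\end{corollary}

\begin{proof}
The first statement combines Proposition \ref{prop:modulus} with Theorem \ref{thm:low}. Every degree in the given intervals is known to contain a $\Pi^0_1$ singleton (see \cite{cr24} for this folklore result), so Theorem \ref{thm:single} applies.
\end{proof}

\section{Degrees that are not strong}\label{sec:notstrong}

In view of Theorem \ref{thm:single}, one might expect every degree of punctual categoricity to be Turing equivalent to a $\Pi^0_1$ singleton. We now refute this. The plan is to build a $\Pi^0_1$ class in which each member is weak, but any two distinct members together compute the double jump. We then arrange that a degree in the spectrum must compute either one particular member $f$, or two different members.

We need a version of the jump that records running times. For $Z\in\omega^\omega$, let $m_Z(e)=s+1$ if the $e$-th machine with oracle $Z$ halts on input $e$ in exactly $s$ steps, and let $m_Z(e)=0$ if it does not halt. Put $J(Z)=Z\oplus m_Z$. Then $J(Z)\equiv_TZ'$ uniformly in $Z$. Running a machine for a given number of steps is primitive recursive in its oracle, and this gives two further properties.
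\begin{enumerate}[label=(J\arabic*)]
\item If $\varphi$ is partial $Z$-computable, then the function equal to $\varphi(x)+1$ on the domain of $\varphi$, and to $0$ elsewhere, is primitive recursive in $J(Z)$.
\item If $v(e)\geq m_Z(e)$ for almost all $e$, then $J(Z)\leq_{PR}v\oplus Z$.
\end{enumerate}

The next lemma is a variation on Friedberg's jump inversion \cite{fri57}. Iterating jump inversion on trees is Harrington's method, which Gerdes \cite{ger10} presents and uses to build non-uniform self-moduli. The feature we need in addition is (ii).

\begin{lemma}\label{lem:invert}
Let $\cS$ be a $\Pi^0_1(J(Z))$ class. There are a $\Pi^0_1(Z)$ class $\cP$ and a bijection $\Gamma:\cS\to\cP$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma(X)\leq_{PR}X\oplus J(Z)$, and $(\Gamma(X)\oplus Z)'\leq_TX\oplus J(Z)$ uniformly in $X\in\cS$.
\item If $X,Y\in\cS$ are distinct, then $X\oplus Y\oplus J(Z)\leq_{PR}\Gamma(X)\oplus\Gamma(Y)\oplus Z$.
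\end{enumerate}
\end{lemma}

\begin{proof}
Say that a string $\tau$ \emph{halts} $e$ if the $e$-th machine with oracle $\tau\oplus Z$ halts on input $e$ within $|\tau|$ steps, asking only about values that are defined. Let $\ext(\tau,e)$ be the first extension of $\tau$ that halts $e$, if there is one, and let it be $\tau$ otherwise. By (J1), $\ext\leq_{PR}J(Z)$.

\medskip

\emph{Construction:} List $\omega^{<\omega}$ primitive recursively and without repetition as $\sigma_0,\sigma_1,\dots$, with each string after its proper initial segments. We define strings $\theta(\sigma_i)$ by recursion on $i$, and put $\ell_0=0$ and $\ell_{i+1}=|\theta(\sigma_i)|+1$. Let $\theta(\sigma_0)$ be empty. For $i>0$, write $\sigma_i=\sigma\cat k$. Let $\tau$ be the string of length $\ell_i$ which extends $\theta(\sigma)\cat k$ and agrees with $m_Z$ at all of its remaining positions. Define
\[
\theta(\sigma_i)=\ext(\tau,|\sigma|).
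\]
The $\ell_i$ are strictly increasing, so $\ell_i>|\theta(\sigma)|$ and $\tau$ exists. Also $\theta\leq_{PR}J(Z)$. For $X\in\omega^\omega$, let $\theta(X)=\bigcup_n\theta(X\res n)$. Then $\theta(X)\leq_{PR}X\oplus J(Z)$. The recursion
\begin{equation}\label{eq:decode}
X(n)=\theta(X)\bigl(|\theta(X\res n)|\bigr)
\end{equation}
shows that $\theta$ is one-to-one on $\omega^\omega$ and that $X\leq_{PR}\theta(X)\oplus J(Z)$.

Given any $G$, use \eqref{eq:decode} with $G$ in place of $\theta(X)$ to define a function $X_G$. Then $G\in\theta(\cS)$ iff $X_G\in\cS$ and $\theta(X_G\res n)\subset G$ for all $n$. So $\theta(\cS)=[T]$ for some tree $T\leq_TZ'$. If $(T_s)$ is a $Z$-computable approximation to $T$, then $G\in[T]$ iff $\forall n\forall s\exists s'>s\,(G\res n\in T_{s'})$. Hence $\theta(\cS)$ is a $\Pi^0_2(Z)$ class. Take $W$ from Fact \ref{fact:skolem}, and let
\[
\Gamma(X)=\theta(X)\oplus W^{\theta(X)\oplus Z},\qquad\cP=\Gamma(\cS).
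\]

\medskip

\emph{Verification of (i):} If the $e$-th machine with oracle $\theta(X)\oplus Z$ halts on input $e$, then the search made in defining $\theta(X\res(e+1))$ succeeded. So the machine halts within $|\theta(X\res(e+1))|$ steps. This bound gives $J(\theta(X)\oplus Z)\leq_{PR}X\oplus J(Z)$, by a scheme that does not depend on $X$. A fixed functional computes $\Gamma(X)$ from $\theta(X)\oplus Z$. The first part of (i) now follows from (J1), and the second from the uniformity of the jump.

\medskip

\emph{Verification of (ii):} The finite intervals $I_i=[\ell_i,\ell_{i+1})$ partition $\omega$. A position at which $\theta(X)$ differs from $m_Z$ either was filled by $\ext$ in the definition of some $\theta(\sigma_i)$ with $\sigma_i\subset X$, or equals $|\theta(\sigma_i)|$ for some $\sigma_i\subset X$. In both cases it lies in $I_i$. If $X\neq Y$, then only finitely many $\sigma_i$ are initial segments of both. So for almost all $x$, at least one of $\theta(X)(x)$ and $\theta(Y)(x)$ equals $m_Z(x)$. Applying (J2) to $\max\{\theta(X),\theta(Y)\}$, we get $J(Z)\leq_{PR}\Gamma(X)\oplus\Gamma(Y)\oplus Z$. We then recover $X$ and $Y$ by \eqref{eq:decode}. Lemma~\ref{lem:invert} is proved.
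\end{proof}

\begin{proposition}\label{prop:family}
For every $Z$ there are a function $f\leq_TZ''$ and a $\Pi^0_1(Z)$ class $\cQ$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $\cQ_n$ has a member that is primitive recursive in $f$.
\item If $h_n\in\cQ_n$ for all $n$, then $f\leq_{PR}h_0\oplus h_n\oplus Z$ for some $n$.
\item Every $\Pi^0_2(Z)$ class containing $f$ has a member $g$ with $f\not\leq_Tg\oplus Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:invert} with oracle $J(Z)$ to the class $\omega^\omega$. This gives a bijection $\Gamma_1$ onto a $\Pi^0_1(J(Z))$ class. Apply the lemma again, with oracle $Z$, to that class. This gives a bijection $\Gamma_0$ onto a $\Pi^0_1(Z)$ class $\cP$. Let $\Gamma=\Gamma_0\circ\Gamma_1$ and $f=\Gamma(0^\omega)$. Using each part of the lemma twice, we obtain
\begin{gather}
f\leq_{PR}J(J(Z))\leq_{PR}g\oplus\tilde g\oplus Z\qquad\text{for all distinct }g,\tilde g\in\cP,\label{eq:pair}\\
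(\Gamma(X)\oplus Z)''\leq_T(\Gamma_1(X)\oplus J(Z))'\leq_TX\oplus Z''\qquad\text{uniformly in }X.\label{eq:low2}
\end{gather}

\medskip

\emph{Proof of (iii):} Let $\cC$ be a $\Pi^0_2(Z)$ class containing $f$. Whether $g\in\cC$ is decided by one fixed bit of $(g\oplus Z)''$. By \eqref{eq:low2}, the fact that $\Gamma(0^\omega)\in\cC$ is therefore determined by a finite initial segment of $0^\omega$. So $g=\Gamma(0^n1^\omega)$ belongs to $\cC$ for large $n$. We have $g\neq f$ and $(g\oplus Z)''\leq_TZ''$. If $f\leq_Tg\oplus Z$, then \eqref{eq:pair} would give $Z''\leq_Tg\oplus Z$, and so $(g\oplus Z)''\leq_Tg\oplus Z$, which is impossible.

\medskip

\emph{Proof of (i) and (ii):} Since $f\leq_TZ''$, the set of initial segments of $f$ is $\Pi^0_3(Z)$. Fix a $Z$-computable relation $\rho$ such that
\[
\sigma\subset f\iff\forall a\,\exists i\,\forall b\ \rho(\sigma,a,i,b).
\]
Let $\cQ$ consist of the functions $n\cat i\cat g$ such that $g\in\cP$ and $\forall b\,\rho(g\res l,a,i,b)$, where $n$ codes the pair $(l,a)$. This is a $\Pi^0_1(Z)$ class. For every $n$ it contains $n\cat i\cat f$ for some $i$, which gives (i).

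For (ii), write $h_n=n\cat i_n\cat g_n$. If $g_0=f$, we are done. Otherwise, choose $l$ with $g_0\res l\not\subset f$, and then $a$ such that no $i$ satisfies $\forall b\,\rho(g_0\res l,a,i,b)$. If $n$ codes $(l,a)$, then $g_n\neq g_0$, and \eqref{eq:pair} gives $f\leq_{PR}h_0\oplus h_n\oplus Z$.
\end{proof}

\begin{theorem}\label{thm:notstrong}
Some Turing degree $\mathbf{c}\leq\mathbf{0}''$ contains a degree of punctual categoricity but no strong degree of punctual categoricity.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:family} with $Z$ the zero function, and let $\mathbf{c}$ be the Turing degree of $f$. By (i) and (ii), the PR-degree of $f$ is least in $\spec(\cQ)$. So $\mathbf{c}$ contains a degree of punctual categoricity, by Corollary \ref{cor:char}.

Suppose that a Turing functional $\Phi$ computes from $f$ a $\Pi^0_1$ singleton $h\equiv_Tf$. Then $\{g\mid\Phi^g\text{ is total and }\Phi^g\in\{h\}\}$ is a $\Pi^0_2$ class containing $f$, and all of its members compute $f$. This contradicts (iii). By Theorem \ref{thm:single}, $\mathbf{c}$ contains no strong degree of punctual categoricity.
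\end{proof}

This completes the proof of Theorem \ref{thm:main}. We finish by transferring the example to computable structures in computable signatures. The role of Theorem \ref{thm:press} is played by the following result of Turetsky.

\begin{fact}[{\cite[proof of Theorem 2, in particular Claim 2.2]{tur20}}]\label{fact:tur}
For every non-empty computable tree $T$ there are a tree $T^*$, a $\mathbf{0}''$-computable isomorphism of trees from $T$ onto $T^*$, and a computably categorical computable structure $K$ with the following property. One of the unary predicates of $K$ defines a set $\{a_F\mid F\subseteq\omega\text{ finite}\}$, and a Turing degree computes an automorphism of $K$ taking $a_\emptyset$ to $a_F$ iff, for each $i\in F$, it computes a path through $T^*$ beginning with $i$.
\end{fact}

In the notation of \cite{tur20}, $a_F$ is $(F,\langle\rangle)$ and $T^*$ is $Q$. The construction is written there for one particular tree, but uses only that the tree is computable. It is applied to arbitrary computable trees in \cite{cr24}.

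\begin{theorem}\label{thm:classical}
There is a degree of categoricity $\mathbf{c}$, with $\mathbf{0}''<\mathbf{c}\leq\mathbf{0}^{(4)}$, that is not treeable. In particular, $\mathbf{c}$ is not the strong degree of categoricity of any computable structure.
\end{theorem}

\begin{proof}
Let $Z$ be a $\Pi^0_1$ singleton of degree $\mathbf{0}''$. Take $f$ and $\cQ$ from Proposition \ref{prop:family}, and let $\mathbf{c}$ be the Turing degree of $f\oplus Z$. Then $\mathbf{c}\leq\mathbf{0}^{(4)}$, and $\mathbf{c}>\mathbf{0}''$ by (iii) applied to $\omega^\omega$.

\medskip

\emph{$\mathbf{c}$ is a degree of categoricity:} Since $Z$ is a $\Pi^0_1$ singleton, $\{n\cat(y\oplus Z)\mid n\cat y\in\cQ\}$ is the set of paths through a computable tree $T$. Take $K$ from Fact \ref{fact:tur}. As $K$ is computably categorical, the computable copies of $(K,a_\emptyset)$ are, up to computable isomorphism, the structures $(K,a_F)$ with $a_F$ in the orbit of $a_\emptyset$. So a degree belongs to the categoricity spectrum of $(K,a_\emptyset)$ iff it computes a path through each extendible node of $T^*$ of length one. For degrees above $\mathbf{0}''$ we may replace $T^*$ by $T$, and the condition becomes that of computing a member of every $\cQ_n$. By Proposition \ref{prop:family}(i) and (ii), a degree above $\mathbf{0}''$ does this iff it lies above $\mathbf{c}$.

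Now form the disjoint union of $(K,a_\emptyset)$ with a structure whose degree of categoricity is $\mathbf{0}''$ \cite{fkm10}, marking the two parts by a new unary predicate. Its categoricity spectrum is the intersection of the two spectra, which is the cone above $\mathbf{c}$.

\medskip

\emph{$\mathbf{c}$ is not treeable:} Suppose that a $\Pi^0_1$ class $\cC$ has a member $\Phi^{f\oplus Z}$, and that all members of $\cC$ compute $f$. Then $\{g\mid\Phi^{g\oplus Z}\text{ is total and belongs to }\cC\}$ is a $\Pi^0_2(Z)$ class containing $f$, and $f\leq_Tg\oplus Z$ for each of its members $g$. This contradicts Proposition \ref{prop:family}(iii).

Finally, a strong degree of categoricity is treeable \cite{cr24}, as witnessed by the class of all $h\oplus h^{-1}$ with $h$ an isomorphism between the two given copies. Theorem~\ref{thm:classical} is proved.
\end{proof}

\end{document}
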